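\documentclass[aps,pra,reprint,amsmath,amssymb,nofootinbib]{revtex4-2}

\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\ER}{\exists\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Training Variational Quantum Algorithms Locally Is as Hard as Training Them Globally}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finding a parameter vector within distance less than $\pi/2$ of a local minimizer of a variational quantum algorithm (VQA) was recently shown to be strongly $\NP$-hard, for circuits with shared parameters. We prove that local training has the full complexity of global training. Every trigonometric polynomial of bounded degree can be converted in polynomial time into a VQA objective whose local minimizers are all global and project exactly onto the global minimizers of the input. The circuit applies one independent rotation to each of $N$ qubits, and the observable is two-local. It follows that approximating a local minimizer is strongly hard for the existential theory of the reals, even on landscapes without traps. We also determine the threshold for approximation. For every $1\le p\le\infty$, it is strongly $\NP$-hard to improve by any constant factor on the $\ell_p$-distance achieved by random angles, which is $\pi(p+1)^{-1/p}N^{1/p}$ for finite $p$ and $\pi$ for $p=\infty$. By contrast, the same circuits can be trained locally in polynomial time when the observable is diagonal with polynomially bounded integer coefficients.
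\end{abstract}

\maketitle

\section{Introduction}

A variational quantum algorithm (VQA) leaves part of its work to a classical optimizer, which tunes the angles of a circuit $U(\theta)$ so as to lower the objective $F(\theta)=\langle0|U(\theta)^\dagger HU(\theta)|0\rangle$~\cite{cerezo}. Minimizing $F$ globally is $\NP$-hard~\cite{bittel}. The difficulty is commonly attributed to traps, meaning local minima that are not global~\cite{anschuetz}, and regimes in which traps disappear are studied as a route to trainability~\cite{larocca}.

Koh, Mundo, Sakos, and Varvitsiotis~\cite{koh} recently showed that local minima can themselves be hard to find. For every $p\ge1$, it is strongly $\NP$-hard to come within $\ell_p$-distance less than $\pi/2$ of one. Their instances use a diagonal two-local observable and a layer of rotations in which each angle drives two qubits. Senge~\cite[Sec.~10.30.19]{senge} reports that disjoint copies of these instances raise the distance to $(\pi/2)N^{(1-\varepsilon)/p}$ for $N$ parameters. These results do not settle how local training compares with global training, since continuous optimization problems need not lie in $\NP$. They also leave open whether hardness survives without shared parameters or without traps, and at what distance it ends.

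In this Letter, we answer these questions. We give a polynomial-time reduction from global to local minimization whose output is a trap-free VQA with one independent rotation per qubit and a two-local observable. Local training of these circuits is consequently hard for $\ER$, the class of problems reducible to the solvability of polynomial systems over the reals. This class contains $\NP$ and is believed to be larger~\cite{schaefer}. We further show that, unless $\mathsf P=\NP$, no polynomial-time algorithm always gets closer to a local minimizer than a random guess does by a constant factor. For the Euclidean distance, the threshold is $\pi\sqrt{N/3}$.

The main technical step removes all traps from a landscape while preserving its global minimizers. We mix the current point with a second candidate, whose weight is the radial coordinate of a cone. At the apex, every candidate is available through an arbitrarily small move, so local optimality there forces global optimality. This use of a cone goes back to Murty and Kabadi~\cite{murty} and underlies Refs.~\cite{ahmadizhang,koh}. The new ingredient is a doubly exponentially small coupling that destabilizes \emph{every} point away from the apex. The closest result we know for trap-free landscapes is due to Ahmadi and Hall~\cite{ahmadihall}. They show that efficiently finding critical points of functions without spurious critical points would refute the planted clique conjecture and make $\mathsf{PPAD}$ tractable.

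To pass to circuits, we realize any polynomial landscape of bounded degree exactly by two-local interactions, with no new local minima. This step combines the arithmetic of planar linkages~\cite{kapovich} with the idea of an exact augmented Lagrangian~\cite{dipillo}. The sharp threshold then follows from a pruning argument for satisfiability~\cite{ogihara,beigel}. It parallels known results on approximating $\NP$ witnesses in Hamming distance~\cite{feige,sheldon}.

\section{Main result}

Angles take values in $\TT=\RR/2\pi\mathbb Z$. For $1\le p\le\infty$, let $\dist_p(\theta,\theta')$ be the $\ell_p$ norm of the vector of arc distances between $\theta_j$ and $\theta'_j$. It never exceeds the ordinary $\ell_p$-distance between representatives, so our hardness results apply to that distance too. Local minimizers need not be strict. A function is \emph{trap-free} if all its local minimizers are global.

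Write $\ee(\theta)=((\cos\theta_j,\sin\theta_j))_{j=1}^n\in(\RR^2)^n$. The Hermitian trigonometric polynomials of total Fourier degree at most $d$ are the functions $f(\theta)=q(\ee(\theta))$ with $q$ a real polynomial of degree at most $d$. An \emph{integer trigonometric polynomial} is specified by such a $q$ with integer coefficients, written in binary. Its \emph{weight} is the sum of their absolute values. Hardness is \emph{strong} if it holds for polynomially bounded integer coefficients.

A \emph{product VQA} on $N$ qubits has the circuit
\begin{equation}
U(\theta)=\prod_{j=1}^N \mathrm e^{-\mathrm i\theta_jY_j/2},\qquad\theta\in\TT^N,
\end{equation}
and an observable that is an integer combination of products of at most two operators $X_j,Z_j$ on distinct qubits. Since $\langle Z_j\rangle=\cos\theta_j$ and $\langle X_j\rangle=\sin\theta_j$, its objective is an integer trigonometric polynomial of degree at most two, which is easy to evaluate classically.

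\begin{theorem}\label{thm:main}
Fix $d\ge1$. Let $f$ be an integer trigonometric polynomial on $\TT^n$ of degree at most $d$ and weight at most $L$, a positive integer. In polynomial time one can construct a product VQA, with coefficients bounded by a polynomial in $n$ and $L$, such that
\begin{enumerate}
\item[(i)] its objective $F$ is trap-free;
\item[(ii)] projection to the first $n$ angles maps the set of local minimizers of $F$ onto the set of global minimizers of $f$.
\end{enumerate}
\end{theorem}

Projection does not increase distances, and global minimizers are local. Thus, for product VQAs, approximating a local minimizer to a given distance and approximating a global minimizer to that distance are polynomial-time equivalent.

For the quantitative consequences, put $\rho_p=\pi(p+1)^{-1/p}$ for finite $p$, and $\rho_\infty=\pi$. As usual, $N^{1/\infty}=1$.

\begin{theorem}\label{thm:hard}
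Fix $1\le p\le\infty$ and $0<\varepsilon<1$. Given a trap-free product VQA on $N$ qubits, consider the task of finding $\theta$ with $\dist_p(\theta,\theta^\star)\le rN^{1/p}$ for some local minimizer $\theta^\star$.
\begin{enumerate}
\item[(a)] For $r=(1-\varepsilon)\pi/2$, the task is strongly $\ER$-hard, by a reduction that makes one query.
\item[(b)] For $r=(1-\varepsilon)\rho_p$, it is strongly $\NP$-hard under deterministic Turing reductions.
\item[(c)] For $r=(1+\varepsilon)\rho_p$, a uniformly random $\theta$ solves it with probability $1-\mathrm e^{-\Omega(N)}$.
\end{enumerate}
\end{theorem}

Both theorems rest on the following proposition. We call the coefficients of a construction \emph{small} if they have a common denominator depending only on $d$ and magnitudes polynomial in $n$ and $L$.

\begin{proposition}\label{prop:traps}
For $f$ as in Theorem~\ref{thm:main}, one can construct in polynomial time a box $\mathcal B=[0,1]\times[-2,2]^{2n+m}$ and a polynomial $P(\theta,u)$ in $\ee(\theta)$ and $u\in\mathcal B$, of degree $O(d)$ and with small coefficients, such that $P(\theta,0)=f(\theta)$. The local minimizers of $P$ on $\TT^n\times\mathcal B$ are exactly the points $(\theta^\star,0)$ with $\theta^\star$ a global minimizer of $f$.
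\end{proposition}

We prepare the proof with two lemmas. The first separates the critical values of $f$.

\begin{lemma}\label{lem:gap}
For $f$ as in Theorem~\ref{thm:main}, let $V$ consist of $0$ and the critical values of $f$. One can compute in polynomial time an integer $m=O(n+\log L)$ such that distinct elements of $V$ differ by more than $2^{-2^m}$.
\end{lemma}

\begin{proof}
We use a bound of Jeronimo, Perrucci, and Tsigaridas~\cite[Theorem~1]{jeronimo}. Let $C$ be a compact connected component of the common zero set of $b$ integer polynomials in $a\ge2$ real variables, and let $h$ be another integer polynomial. Suppose that all degrees are at most an even integer $\delta$ and all coefficients have magnitude at most $W$, where $W\ge2a+2b$. Then $\min_Ch$ is zero or has magnitude at least
\begin{equation}\label{eq:jpt}
\bigl(2^{4-a/2}\,W\delta^a\bigr)^{-a2^a\delta^a}.
\end{equation}

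The image under $\ee$ of the critical set of $f$ is compact. It is defined by $2n$ integer polynomials of degree at most $2d$ with coefficients bounded by $dL$. On each connected component, the values of $f$ form an interval of critical values, which is a single point by Sard's theorem. Hence every nonzero critical value obeys the bound~\eqref{eq:jpt} with $a=b=2n$. Differences of critical values are critical values of $f(\theta)-f(\theta')$, to which the same argument applies. Taking logarithms twice gives $m$.
\end{proof}

The second lemma extends $f=q\circ\ee$ away from the torus without creating lower values. For $v\in(\RR^2)^n$, let $\hat v_j=v_j/\|v_j\|$, with $\hat v_j$ an arbitrary unit vector if $v_j=0$. Define
\begin{gather}
\Delta(v)=\sum_{j=1}^n(\|v_j\|^2-1)^2,\quad
\sigma(v)_j=\tfrac12(3-\|v_j\|^2)v_j,\nonumber\\
g(v)=q(\sigma(v))+9L\bigl[(1+\Delta(v))^d-1\bigr].
\end{gather}

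\begin{lemma}\label{lem:extension}
The polynomial $g$ has degree $4d$ and a positive definite leading form. Moreover, $g(\ee(\theta))=f(\theta)$, and for all $v$,
\begin{equation}\label{eq:extension}
g(v)\ge q(\hat v)+8L\Delta(v).
\end{equation}
\end{lemma}

\begin{proof}
As $q\circ\sigma$ has degree at most $3d$, the leading form is $9L(\sum_j\|v_j\|^4)^d$. On the torus, $\sigma(v)=v$ and $\Delta(v)=0$. In general, with $s=\|v_j\|$,
\begin{equation}
\|\sigma(v)_j-\hat v_j\|=\tfrac12(s-1)^2(s+2)\le(s^2-1)^2\le\Delta.
\end{equation}
The coordinates of $\hat v$ have magnitude at most one. Replacing $\hat v$ by $\sigma(v)$ therefore changes a monomial of degree at most $d$ by at most $(1+\Delta)^d-1$. Summing over the monomials of $q$ and using $(1+\Delta)^d-1\ge\Delta$ gives Eq.~\eqref{eq:extension}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:traps}]
Put $k=4d$. Take $m$ from Lemma~\ref{lem:gap}, enlarged if necessary so that $2^{2^m}\ge12n+3$. For $\zeta\in\RR^m$, set $\zeta_0=1/2$ and
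\begin{equation}\label{eq:chain}
r_j(\zeta)=\zeta_j-\zeta_{j-1}^2,\qquad 1\le j\le m.
\end{equation}
This is the standard repeated-squaring chain: the $r_j$ all vanish only at the point $\bar\zeta$ with $\bar\zeta_j=2^{-2^j}$. Define the coupling
\begin{align}
D(\theta,v,\zeta)={}&2L\cdot16^d\sum_{j=1}^m r_j(\zeta)^{2d}\nonumber\\
&+\zeta_m^{k}+\zeta_m^2\|v-\ee(\theta)\|^2.\label{eq:D}
\end{align}
Since $\bar\zeta_m\ne0$, we have $D>0$ everywhere. As a polynomial in $(v,\zeta)$, $D$ has degree $k$, and its leading form is at least $\sum_{j=1}^m\zeta_j^k$.

Write $u=(t,y,z)$ with $t\in[0,1]$, $y\in[-2,2]^{2n}$, and $z\in[-2,2]^m$. The homogenizations $g^\sharp=t^kg(y/t)$ and $D^\sharp=t^kD(\theta,y/t,z/t)$ are polynomials. Let
\begin{equation}
P=(1-t^k)f(\theta)+g^\sharp+(3-t^k)D^\sharp.
\end{equation}
The degree is $O(d)$, so $P$ can be expanded in polynomial time and has small coefficients. Also $P(\theta,0)=f(\theta)$. For $t>0$, the coordinates $\tau=t^k$, $v=y/t$, $\zeta=z/t$ give
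\begin{equation}\label{eq:chart}
P=(1-\tau)f(\theta)+\tau g(v)+\tau(3-\tau)D(\theta,v,\zeta).
\end{equation}
Lemma~\ref{lem:extension} shows that $P\ge\min f$ for $t>0$, and hence everywhere by continuity. Thus $(\theta^\star,0)$ is a global minimizer of $P$ whenever $\theta^\star$ is one of $f$.

Conversely, let $(\theta,u)$ be a local minimizer of $P$. We distinguish three cases.

\emph{Case 1: $t=0$ and $u\ne0$.} The properties of the two leading forms give $P(\theta,su)=f(\theta)+cs^k$ with $c>0$. Shrinking $u$ lowers $P$, so this case does not occur.

\emph{Case 2: $t>0$.} Decreasing $\tau$ at fixed $(\theta,v,\zeta)$ keeps $u$ in $\mathcal B$. Therefore $\partial_\tau P=g-f+(3-2\tau)D\le0$, and in particular
\begin{equation}\label{eq:descent}
g(v)+D(\theta,v,\zeta)\le f(\theta).
\end{equation}
Since $|f(\theta)|\le L$ and $|q(\hat v)|\le L$, Eqs.~\eqref{eq:extension} and~\eqref{eq:descent} imply $\Delta(v)\le1/4$ and $D\le2L$. The first bound gives $1/2\le\|v_j\|^2\le3/2$. The second gives $|r_j|\le1/4$, and then $|\zeta_j|\le1/2$ by induction. All coordinates of $(v,\zeta)$ thus lie in $(-2,2)$, so every $\tau\in(0,1]$ is feasible. As $\partial_\tau^2P=-2D<0$, local minimality forces $\tau=1$.

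On the face $\tau=1$ we have $P=g(v)+2D$, and $\zeta$ is interior, so $\nabla_\zeta D=0$. Suppose that $\zeta_m=0$. Then the last two terms of Eq.~\eqref{eq:D} have zero gradient. The Jacobian of $(r_1,\dots,r_m)$ is triangular with unit diagonal, so every $r_j$ vanishes. This gives $\zeta_m=\bar\zeta_m\ne0$, which is absurd.

Hence $\zeta_m\ne0$, and $\theta$ is a local minimizer of $\|v-\ee(\theta)\|^2$. Every $v_j$ is nonzero, so $\ee(\theta)=\hat v$. Now Eq.~\eqref{eq:extension} gives $g(v)\ge f(\theta)$, which contradicts Eq.~\eqref{eq:descent} because $D>0$. This case does not occur either.

\emph{Case 3: $u=0$.} Here $\theta$ is a local minimizer of $f$. Let $\theta^\star$ be a global one. Along the feasible ray $u=t\,(1,\ee(\theta^\star),\bar\zeta)$, Eq.~\eqref{eq:chart} reads
\begin{equation}
P=f(\theta)+\tau\bigl[f(\theta^\star)-f(\theta)+(3-\tau)\bar D\bigr],
\end{equation}
where $\bar D=D(\theta,\ee(\theta^\star),\bar\zeta)\le(4n+1)\bar\zeta_m^2$. The bracket must be nonnegative for small $\tau>0$, so
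\begin{equation}
0\le f(\theta)-f(\theta^\star)\le(12n+3)2^{-2^{m+1}}\le2^{-2^m}.
\end{equation}
Both $f(\theta)$ and $f(\theta^\star)$ are critical values. By Lemma~\ref{lem:gap} they are equal, and $\theta$ is a global minimizer.
\end{proof}

\section{Reduction to VQA training}

We next turn $P$ into the objective of a product VQA. Because the coupling $D$ is so weak, the simulation has to preserve local minimizers exactly. We add auxiliary variables by means of an elementary principle.

\begin{lemma}\label{lem:eliminate}
Let $G$ be continuous on a product $\mathcal X\times\mathcal Y$ of compact metric spaces. Suppose that $G(x,\cdot)$ has exactly one local minimizer $y(x)$ for each $x$. Then the local minimizers of $G$ are exactly the pairs $(x,y(x))$ with $x$ a local minimizer of $G_0(x)=G(x,y(x))$.
\end{lemma}

\begin{proof}
The point $y(x)$ is the unique global minimizer of $G(x,\cdot)$, so it is continuous in $x$ by compactness. A local minimizer of $G$ must have the form $(x,y(x))$, and restricting $G$ to the graph of $y(\cdot)$ shows that $x$ locally minimizes $G_0$. The converse follows from $G(x,y)\ge G_0(x)$.
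\end{proof}

The following lemma lowers the degree to two.

\begin{lemma}\label{lem:gadget}
Let $\mu(x)=\pm x_1\cdots x_s$. There are a box $\mathcal Y$ with rational endpoints, a torus $\mathcal W$, and a rational polynomial $\Gamma(x,y,\ee(w))$ of degree at most two with the following property. For each $x\in[-1,1]^s$, $\Gamma$ has exactly one local minimizer over $(y,w)\in\mathcal Y\times\mathcal W$, and its value there is $\mu(x)$.
\end{lemma}

\begin{proof}
\emph{Step 1: arithmetic with circles.} A \emph{linkage} is a system of $h\ge0$ equations in $h$ unknowns $y$,
\begin{equation}
c_l(x,y):=\|b_l(x,y)\|^2-1=0,\qquad 1\le l\le h,
\end{equation}
where the $b_l$ are rational affine maps into $\RR^2$, together with a real solution $(0,y^0)$ at which $J=\partial c/\partial y$ is invertible. By the implicit function theorem, it determines a smooth solution $y(x)$ near $x=0$. Call a function defined near $0$ \emph{constructible} if it is a rational affine function of $(x,y(x))$ for some linkage. The union of linkages in disjoint unknowns is a linkage, so rational linear combinations of constructible functions are constructible.

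If $a$ is constructible and $a(0)\ne0$, then so is $1/a$. To see this, scale $a$ by a rational number so that $1/2<a(0)<2$. Adjoin unknowns $\xi,\eta$ and the equations of Peaucellier's inversor,
\begin{equation}
(a+\xi)^2+\eta^2=\tfrac{25}4,\qquad(a-\xi)^2+\eta^2=\tfrac94.
\end{equation}
These have the required form after division by their right-hand sides. They are solved by $\xi=1/a$ and $\eta=[9/4-(a-1/a)^2]^{1/2}>0$. Their Jacobian determinant in $(\xi,\eta)$ is $8a\eta\ne0$. The enlarged Jacobian is block triangular, so the enlarged system is a linkage.

If $a$ is constructible, then so is $a^2$. Indeed, after scaling so that $|a(0)|<1$,
\begin{equation}
1-a^2=2\Bigl(\frac1{1+a}+\frac1{1-a}\Bigr)^{-1}.
\end{equation}
Products follow by polarization. The constructible functions thus form a ring that contains $\mathbb Q[x]$ and admits division by elements that do not vanish at $0$.

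\emph{Step 2: multipliers.} Choose a linkage of $h$ equations and a rational affine function $\ell$ with $\ell(x,y(x))=\mu(x)$. Define $\nu(x)\in\RR^h$ by
\begin{equation}\label{eq:multiplier}
\nabla_y\ell+\sum_{l=1}^h\nu_l(x)\nabla_yc_l(x,y(x))=0.
\end{equation}
By Cramer's rule, each $\nu_l$ is constructible. Pick an integer $C$ with $\nu_l(0)+C>0$ for all $l$. The vectors $(\nu_l+C)b_l(x,y(x))$ have constructible entries. We can therefore enlarge the linkage to $h'\ge h$ equations so that, on its solution,
\begin{equation}
\Lambda_l=(\nu_l+C)b_l,\qquad1\le l\le h,
\end{equation}
for some rational affine maps $\Lambda_l(x,y)$. From now on, $y$ and $J$ refer to the enlarged linkage. Equation~\eqref{eq:multiplier} remains true because $\ell,c_1,\dots,c_h$ do not involve the new unknowns. Set
\begin{equation}
\Psi=\ell+\sum_{l=1}^h\bigl(2b_l\cdot\Lambda_l-2\|\Lambda_l\|-Cc_l\bigr).
\end{equation}
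At $y=y(x)$ with $x$ near $0$, we have $b_l=\Lambda_l/\|\Lambda_l\|$. The $l$th summand then vanishes, and its differential is
\begin{equation}
2\Lambda_l\cdot\mathrm db_l-C\,\mathrm dc_l=\nu_l\,\mathrm dc_l.
\end{equation}
Consequently $\Psi=\mu(x)$ and $\nabla_y\Psi=0$ at $y=y(x)$.

\emph{Step 3: convexity.} For a positive integer $K$, let
\begin{equation}
\Phi=\Psi+K\sum_{l=1}^{h'}(\|b_l\|-1)^2.
\end{equation}
Again $\Phi=\mu(x)$ and $\nabla_y\Phi=0$ at $y=y(x)$. The Hessian of $\Phi$ in $y$ at $(0,y^0)$ is $\nabla_y^2\Psi+\frac K2J^{\mathsf T}J$, and we fix $K$ so that it is positive definite. Choose a small rational box $\mathcal Y$ with $y^0$ in its interior, and then a small rational $\delta>0$. On $[-\delta,\delta]^s\times\mathcal Y$, no $b_l$ or $\Lambda_l$ vanishes, $\Phi$ is strictly convex in $y$, and $y(x)\in\mathcal Y$. Thus $y(x)$ is the only local minimizer of $\Phi(x,\cdot)$ on $\mathcal Y$.

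Expanding the squares shows that $\Phi$ is a rational quadratic polynomial minus a positive rational combination of the norms $\|b_l\|$ and $\|\Lambda_l\|$. Replace each of these norms $\|a\|$ by $a\cdot\ee(w_a)$, with a new angle $w_a$. For $a\ne0$, the function $-a\cdot\ee(w_a)$ has exactly one local minimizer, with value $-\|a\|$. By Lemma~\ref{lem:eliminate}, the resulting polynomial has the stated property for $x\in[-\delta,\delta]^s$. Substituting $\delta x$ for $x$ and multiplying by $\delta^{-s}$ gives $\Gamma$.
\end{proof}

A polynomial of degree two may still contain terms such as $\cos^2\phi_j$, which a single rotation cannot produce. Reference~\cite{koh} obtains them by feeding the same angle to two gates. We use two independent angles and make the landscape force them to agree.

\begin{lemma}\label{lem:unshare}
Let $f_2$ be an integer trigonometric polynomial of degree at most two on $\TT^{n'}$, with weight at most a positive integer $A$. In polynomial time one can construct a product VQA on $2n'$ qubits, with coefficients $O(n'A)$, whose objective satisfies $F(\phi,\phi)=16f_2(\phi)$. Its local minimizers are exactly the points $(\phi,\phi)$ with $\phi$ a local minimizer of $f_2$.
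\end{lemma}

\begin{proof}
Write $f_2=\sum_{\|\alpha\|_1\le2}c_\alpha\prod_j\mathrm e^{\mathrm i\alpha_j\phi_j}$. Then $4c_\alpha\in\mathbb Z[\mathrm i]$ and $\sum_\alpha|c_\alpha|\le A$. In each product, make the replacements
\begin{align}
\mathrm e^{\pm\mathrm i\phi_j}&\mapsto\tfrac12\bigl(\mathrm e^{\pm\mathrm i\theta_j}+\mathrm e^{\pm\mathrm i\theta'_j}\bigr),\nonumber\\
\mathrm e^{\pm2\mathrm i\phi_j}&\mapsto\mathrm e^{\pm\mathrm i(\theta_j+\theta'_j)},
\end{align}
and add $A\sum_j[1-\cos(\theta_j-\theta'_j)]$. Call the result $G(\theta,\theta')$. It is real, and $16G$ is an integer combination of products of at most two sines or cosines of distinct angles. Replacing cosines by $Z$ and sines by $X$ gives a product VQA with $F=16G$.

Put $\theta=\phi+\psi$, $\theta'=\phi-\psi$, and $s_j=\cos\psi_j$. Then
\begin{equation}
G=\sum_\alpha c_\alpha\mathrm e^{\mathrm i\alpha^{\mathsf T}\phi}\prod_{j:|\alpha_j|=1}s_j+2A\sum_j(1-s_j^2).
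\end{equation}
This is strictly concave in each $s_j$ separately. A local minimizer therefore has $s_j=\pm1$ for every $j$, that is, $\theta=\theta'$ in $\TT^{n'}$. Since $G(\theta,\theta)=f_2(\theta)$, the point $\theta$ locally minimizes $f_2$. Conversely, for small $\psi$ all $s_j$ lie in $[0,1]$, and each product of the $s_j$ differs from $1$ by at most $\sum_j(1-s_j^2)$. Hence $G\ge f_2(\phi)$ there, so every local minimizer of $f_2$ gives one of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $P$ from Proposition~\ref{prop:traps} and expand it in the quantities $\cos\theta_j$, $\sin\theta_j$, and $u_i/2$, all of which lie in $[-1,1]$. Write each term of degree at least three as a positive coefficient times a signed product of these quantities, with repetitions allowed. Replace the signed product by the polynomial $\Gamma$ of Lemma~\ref{lem:gadget}, using new auxiliary variables for each term. For fixed $(\theta,u)$, the result is a sum over disjoint groups of auxiliary variables. It therefore has exactly one local minimizer in them, with value $P(\theta,u)$. By Lemma~\ref{lem:eliminate}, its local minimizers correspond to those of $P$ and have the same values.

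Next, replace each variable ranging over an interval $[a,b]$ by $a+(b-a)(1-\cos\vartheta)/2$, with a new angle $\vartheta$. This substitution is a continuous open surjection. Under such a map, the new local minimizers are exactly the preimages of the old ones~\cite[Lemma~4]{koh}. We obtain a trigonometric polynomial of degree at most two. Clear its denominators and apply Lemma~\ref{lem:unshare}, listing the original $n$ angles first.

For fixed $d$, only finitely many polynomials $\Gamma$ are needed, and they do not depend on the input. The construction therefore takes polynomial time and keeps the coefficients small. By Proposition~\ref{prop:traps}, the local minimizers of $F$ project onto the global minimizers of $f$. They all have the same value, a fixed positive multiple of $\min f$, so they are all global.
\end{proof}

To prove hardness, it now suffices to control global minimizers.

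\begin{proof}[Proof of Theorem~\ref{thm:hard}]
\emph{Encoding an answer in one angle.} It is $\ER$-complete to decide whether a system of equations of the forms $x_i=1$, $x_i+x_j=x_l$, and $x_ix_j=1$ has a solution in $[1/2,2]^n$~\cite{abrahamsen}. Substitute $x_i=(5+3\cos\alpha_i)/4$, sum the squared residuals, and multiply by $256$. This gives an integer trigonometric polynomial $h(\alpha)\ge0$, of degree at most four and polynomial weight, that has a zero exactly when the system is solvable. A 3-SAT formula also has such an $h$. For it, sum over the clauses the product of one factor per literal, namely $1-\cos\alpha_i$ for $x_i$ and $1+\cos\alpha_i$ for $\neg x_i$.

Take $m$ from Lemma~\ref{lem:gap} applied to $h$. With $\zeta_j=\cos\beta_j$ for $1\le j\le m$ and $r_j$ as in Eq.~\eqref{eq:chain}, define
\begin{align}
\eta(\beta)&=16\sum_{j=1}^mr_j(\zeta)^2+\zeta_m^2,\nonumber\\
f_h&=(1-\cos\gamma)h(\alpha)+(1+\cos\gamma)\eta(\beta).\label{eq:flag}
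\end{align}
We have $0<\min\eta\le2^{-2^{m+1}}$, whereas $\min h$ is zero or exceeds $2^{-2^m}$. Every global minimizer of $f_h$ thus has $\gamma=\pi$ if $h$ has a zero, and $\gamma=0$ otherwise.

\emph{Copying an angle.} Suppose that Theorem~\ref{thm:main} has produced a VQA on $N_0$ qubits in which an angle $\gamma$ takes the same value $a^\star$ at all local minimizers. Add $M=\lceil4N_0/\varepsilon\rceil$ qubits with angles $\omega_i$, and add the terms $I-Z_\gamma Z_i-X_\gamma X_i$ to the observable. Their expectations are $1-\cos(\omega_i-\gamma)$. By Lemma~\ref{lem:eliminate}, the new VQA is trap-free, and all its local minimizers have $\omega_1=\dots=\omega_M=a^\star$. Its size $N=N_0+M$ satisfies $M\ge(1-\varepsilon/4)N$.

Given a solution of the task with $r=(1-\varepsilon)\rho$, let $\omega$ be its last $M$ angles and put
\begin{equation}
\delta(a)=M^{-1/p}\dist_p\bigl(\omega,(a,\dots,a)\bigr).
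\end{equation}
Then
\begin{equation}\label{eq:decode}
\delta(a^\star)\le\frac{1-\varepsilon}{1-\varepsilon/4}\,\rho\le\Bigl(1-\frac{3\varepsilon}4\Bigr)\rho.
\end{equation}
Below, $\delta$ is needed only to a fixed additive accuracy, which is attainable in polynomial time.

\emph{Part (a).} Apply Theorem~\ref{thm:main} to $f_h$ and copy $\gamma$. The triangle inequality gives $\delta(0)+\delta(\pi)\ge\pi$. By Eq.~\eqref{eq:decode} with $\rho=\pi/2$, the value of $\delta$ at the correct element of $\{0,\pi\}$ is smaller than at the other by at least $3\pi\varepsilon/4$. One query thus decides the system.

\emph{Part (b).} There are a constant $R\ge2$ and angles $a_1,\dots,a_R$ with rational sines and cosines such that, for every $M$ and $\omega$,
\begin{equation}\label{eq:far}
\max_l\delta(a_l)\ge(1-\varepsilon/4)\rho_p.
\end{equation}
Indeed, rational points are dense on the circle, so the $a_l$ can be taken almost equally spaced. For finite $p$, the $p$th power of the arc distance from any fixed point has mean $\pi^p/(p+1)=\rho_p^p$ over the circle. Its Riemann sums converge uniformly in that point, so the average of $\delta(a_l)^p$ over $l$ tends to $\rho_p^p$ uniformly in $M$ and $\omega$. For $p=\infty$, some $a_l$ is almost antipodal to $\omega_1$.

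Consider a list of 3-SAT formulas $\varphi_1,\dots,\varphi_R$. Let $l^\star$ be the index of the first satisfiable one, or $R$ if there is none. For $l<R$, let $f_l$ be the polynomial~\eqref{eq:flag} for $\varphi_l$, in its own variables and with answer angle $\gamma_l$. Put $t_l=(1-\cos\gamma_l)/2$ for $l<R$, and $t_R=1$. With a new angle $\gamma$, define
\begin{equation}
f=\sum_{l<R}f_l+\Bigl\|\ee(\gamma)-\sum_{l=1}^R\ee(a_l)\,t_l\prod_{i<l}(1-t_i)\Bigr\|^2.
\end{equation}
The degree and the denominators are bounded by constants. When every $f_l$ is at its minimum, the last term equals $\|\ee(\gamma)-\ee(a_{l^\star})\|^2$ and can be made zero. Hence every global minimizer has $\gamma=a_{l^\star}$. Clear denominators, apply Theorem~\ref{thm:main}, and copy $\gamma$. By Eqs.~\eqref{eq:decode} and~\eqref{eq:far} with $\rho=\rho_p$, one query yields an index $l\ne l^\star$. Deleting $\varphi_l$ does not change whether the list contains a satisfiable formula.

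We finish by pruning as in Refs.~\cite{ogihara,beigel}. Start with a list containing only the input formula. For each variable in turn, replace every formula by its two restrictions. Then apply the deletion step to groups of $R$ formulas until fewer than $R$ remain. This takes at most $R$ queries per variable. At the end all variables are assigned, and the input is satisfiable exactly when some remaining formula is true.

\emph{Part (c).} For $p=\infty$, every $\theta$ is a solution. For finite $p$, fix a local minimizer $\theta^\star$. Then $\dist_p(\theta,\theta^\star)^p$ is a sum of $N$ independent variables in $[0,\pi^p]$ with mean $\rho_p^p$, and Hoeffding's inequality applies.
\end{proof}

\section{Diagonal observables}

The observables above contain noncommuting terms. For the diagonal observables of Ref.~\cite{koh}, the threshold is different, and strong hardness depends on parameter sharing. Consider circuits that apply one $x$- or $y$-rotation to each qubit, with $N$ angles in total. If $H$ is diagonal, the objective is a polynomial in $x_j=(1-\cos\theta_j)/2$.

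\begin{proposition}\label{prop:diagonal}
Fix $1\le p\le\infty$, $0<\varepsilon<1$, and $\kappa\ge1$, and let $H$ be diagonal.
\begin{enumerate}
\item[(a)] If each angle drives two qubits and $H$ is two-local, it is strongly $\NP$-hard to find a point within $\dist_p$-distance $(1-\varepsilon)(\pi/2)N^{1/p}$ of a local minimizer. The point $(\pi/2,\dots,\pi/2)$ is always within $(\pi/2)N^{1/p}$ of one.
\item[(b)] If each angle drives one qubit and $H$ is $\kappa$-local, with integer Pauli coefficients of total magnitude $L$, an exact local minimizer can be found in time polynomial in $N$ and $L$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The objective is even in each angle, so some local minimizer lies in $[0,\pi]^N$. This proves the second claim.

For the first, take a graph with $n$ vertices and adjacency matrix $A$, and an integer $1\le k\le n$. Let $s=\sum_ix_i$ and $Q(x)=(k-\frac12)x^{\mathsf T}(A+I)x-s^2$. As in Ref.~\cite{koh}, we use two facts from Ahmadi and Zhang~\cite[Corollary~2.3 and proof of Theorem~2.5]{ahmadizhang}. If there is no stable set of size $k$, then $Q>0$ on $\RR^n_{\ge0}\setminus\{0\}$. If there is one, then $Q$ has no local minimizer on $\RR^n_{\ge0}$.

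Let $(x,t)$ be a local minimizer of $Q(x)+(t-3s)^2$ on $[0,1]^{n+1}$. Its value is at most zero, since otherwise shrinking the point would lower it. In the first case this forces $x=0$ and $t=0$. In the second case it gives $(t-3s)^2\le s^2$, so $s\le t/2\le1/2$. If $t<1$, minimality in $t$ gives $t=3s$. Moving within this hyperplane then shows that $x$ locally minimizes $Q$ on $\RR^n_{\ge0}$, which is impossible. Hence $t=1$.

Now add $\sum_{i=1}^M(t_i-t)^2$, with $t_i\in[0,1]$ and $M=\lceil4(n+1)/\varepsilon\rceil$, and substitute $(1-\cos\theta_j)/2$ for the $j$th variable. By Lemma~\ref{lem:eliminate}, at every local minimizer the last $M$ angles all equal $0$ in the first case and $\pi$ in the second. Any quadratic form $\sum_{ij}W_{ij}x_ix_j$ is realized by $H=\frac14\sum_{ij}W_{ij}(I-Z_i)(I-Z_{N+j})$, with $\theta_j$ driving qubits $j$ and $N+j$~\cite{koh}. After clearing denominators, the decoding in Theorem~\ref{thm:hard}(a) decides the stable set problem.

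(b) The objective is multilinear in $x\in[0,1]^N$ and has degree at most $\kappa$. At the vertices it takes integer values in $[-L,L]$. Local minima of such functions are known to be related to single-flip local search (see, e.g., Ref.~\cite{podobrii}), and we use larger moves to deal with ties. Starting at any vertex, flip up to $\kappa$ coordinates whenever this lowers $F$. The search stops after at most $2L$ moves.

Reflect coordinates so that the final vertex is $0$, and write $F(x)-F(0)=\sum_{S\ne\emptyset}c_S\prod_{j\in S}x_j$. If $S$ is inclusion-minimal among the sets with $c_S\ne0$, then $c_S$ is the change in $F$ caused by flipping $S$, so $c_S>0$. Assign every other nonzero monomial to a minimal one that divides it. Each group sums to $(c_S+O(\|x\|))\prod_{j\in S}x_j$, which is nonnegative for $x\in[0,1]^N$ near $0$. The vertex is therefore a local minimizer, as is the corresponding $\theta\in\{0,\pi\}^N$.
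\end{proof}

\section{Concluding remarks}

For a single layer of independent rotations and a two-local observable, asking only for a local minimizer does not lower the worst-case complexity of training. Neither does a promise that the landscape has no traps. A general guarantee of efficient convergence therefore needs further assumptions, such as quantitative control of saddle points.

Like those of Ref.~\cite{koh}, our results concern the distance to an exact local minimizer. Our instances contain extremely flat regions, which is why the results are compatible with gradient descent finding approximately stationary points at inverse-polynomial accuracy. Two questions remain open. The first is whether $\ER$-hardness extends from $\pi/2$ to the threshold $\rho_p$ when $p>1$; for $p=1$ the two constants coincide. The second is whether Theorem~\ref{thm:main} holds for observables that are geometrically local.

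\section*{Data Availability}
This work is purely analytical and involves no data.

\end{document}
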